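\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\WKL}{\ensuremath{\mathsf{WKL}}}
\newcommand{\RT}{\ensuremath{\mathsf{RT}^2_2}}
\newcommand{\SRT}{\ensuremath{\mathsf{SRT}^2_2}}
\newcommand{\ADS}{\ensuremath{\mathsf{ADS}}}
\newcommand{\SCAC}{\ensuremath{\mathsf{SCAC}}}
\newcommand{\EM}{\ensuremath{\mathsf{EM}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\title{Short proofs of two separations below\\ Ramsey's Theorem for Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

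\maketitle

\section{Introduction}
\label{sec:intro}

Ramsey's Theorem for Pairs, $\RT$, has many natural consequences whose relative strength is hard to determine. Lerman, Solomon and Towsner \cite{LST} settled two basic cases by showing that $\ADS$ does not imply $\SCAC$ and that $\EM$ does not imply $\SRT$. We give short, self-contained proofs of both theorems. The two proofs use the same counterexample, which is obtained from a $\Delta^0_2$ $1$-generic set by ordering the stages of its approximation by inclusion.

We first recall the principles involved; see \cite{HS,Sim} for background. A \emph{Turing ideal} is a nonempty family $\mathcal{I}$ of sets which is closed under join and closed downward under $\leq_T$. These families are the second order parts of the $\omega$-models of $\RCA$. All infinite structures have domain $\N$, and $F<R$ means that each element of $F$ is less than each element of $R$.

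\begin{defn}
A partial order $(\N,\preceq)$ is \emph{stable} if either every $s$ is below almost all $t$ or incomparable with almost all $t$, or else the same holds with ``above'' in place of ``below''. A \emph{solution} to a partial order is an infinite chain or an infinite antichain.
\end{defn}

(\SCAC) Stable Chain-Antichain: Each stable partial order has a solution.

\begin{defn}
A \emph{solution} to a linear order $(\N,<_L)$ is a function $G:\N\to\N$ such that $G(0)<_L G(1)<_L\cdots$ or $G(0)>_L G(1)>_L\cdots$.
\end{defn}

(\ADS) Ascending or Descending Sequence: Each linear order has a solution.

\begin{thm}[Lerman, Solomon and Towsner]
\label{thm:ADS}
Some Turing ideal satisfies $\ADS$ and fails to satisfy $\SCAC$. Hence $\RCA+\ADS\nvdash\SCAC$.
\end{thm}

The simplest earlier proof we know is Patey's \cite{PatPO}. It isolates from \cite{LST} a property called dependent hyperimmunity, defined by a four-quantifier condition on $\Sigma^0_1$ formulas in two finite set variables. A finite injury argument produces a stable instance with this property, and a forcing argument shows that $\ADS$ preserves it.

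Our proof, in Section \ref{sec:ADS}, needs no priority argument and no forcing to build the partial order, which has a one-line definition. The property we preserve is a topological weakening of $1$-genericity. It plays the role of dependent hyperimmunity, but the preservation proof uses only one fact about it: a convergent sequence in the union of two classes has a subsequence in one of them. The ascending and descending sequences are built separately by finite extensions, so there are no paired requirements, and no finite sets of witnesses have to be merged.

Several ingredients are borrowed. The observation that an ascending sequence lying below a descending one leaves at least one of them on the correct side of a cut is the split pair lemma of \cite{LST}. Our use of it is modeled on Selman's generic enumerations \cite{Sel} and on Kalimullin pairs \cite{Kal} in the enumeration degrees. The good stages of an approximation, which underlie our partial order, come from Lachlan and Shore \cite{LS}.

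\begin{defn}
A coloring $c:[\N]^2\to\{0,1\}$ is \emph{stable} if $\lim_t c(s,t)$ exists for each $s$. A \emph{solution} to $c$ is an infinite set $H$ with $c$ constant on $[H]^2$.
\end{defn}

(\SRT) Stable Ramsey's Theorem for Pairs: Each stable coloring has a solution.

\begin{defn}
A \emph{tournament} is an irreflexive relation $T$ on $\N$ which holds of exactly one of $(x,y)$ and $(y,x)$ whenever $x\neq y$. A set is \emph{transitive} if the restriction of $T$ to it is transitive. A \emph{solution} to $T$ is an infinite transitive set.
\end{defn}

(\EM) Erd\H{o}s-Moser Principle: Each tournament has a solution.

\begin{thm}[Lerman, Solomon and Towsner]
\label{thm:EM}
Some Turing ideal satisfies $\EM$ and fails to satisfy $\SRT$. Hence $\RCA+\EM\nvdash\SRT$.
\end{thm}

This theorem was simplified by Wang \cite{Wang}, using preservation of definitions, and by Patey \cite{PatIF}, using preservation of hyperimmunity. Our proof is in Sections \ref{sec:background} and \ref{sec:EM}, and here the gain is more modest. We keep the combinatorial idea of \cite{LST,PatIF}, which is to consider all $2$-partitions of a Mathias reservoir, as in \cite{CJS,DJ}, and we keep the use of a basis theorem from \cite{PatIF}. However, we need no second counterexample, no essential formulas and no analysis of minimal intervals, and the basis theorem is proved in a few lines.

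\section{$\ADS$ does not imply $\SCAC$}
\label{sec:ADS}

\subsection{Outline}

We identify subsets of $\N$ with points of Cantor space $2^{\N}$. Thus $Y_n\to Y$ means that for each $x$, the sets $Y_n$ and $Y$ agree at $x$ for all large $n$. A $\Pi^{0,Z}_1$ class is a subset of $2^\N$ which is effectively closed relative to $Z$. Fix a set $X$. It can be arbitrary until Section \ref{sec:ground}.

\begin{defn}
A closed class $\cP$ is \emph{rich} if some sequence of finite sets belonging to $\cP$ converges to a cofinite superset of $X$. A set $Z$ is \emph{safe} if every $\Pi^{0,Z}_1$ class $\cP$ with $X\in\cP$ is rich.
\end{defn}

Any set computable from a safe set is safe. By passing to a subsequence, we also see that
\begin{equation}
\label{eq:union}
\text{if $\cP$ is rich and $\cP\subseteq\cP_0\cup\cP_1$, then $\cP_0$ or $\cP_1$ is rich.}
\end{equation}

We will show that $\ADS$ preserves safety. We then choose $X$ so that $\emptyset$ is safe and some computable stable partial order has no safe solution. The following standard lemma turns these facts into a model.

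\begin{lem}
\label{lem:ideal}
Let $\mathsf{P}$ be $\ADS$ or $\EM$, and let $\mathcal{S}$ be a family of sets which contains $\emptyset$ and is closed downward under $\leq_T$. Suppose that for each $Z\in\mathcal{S}$, each $Z$-computable instance of $\mathsf{P}$ has a solution $G$ with $Z\oplus G\in\mathcal{S}$. Then some Turing ideal $\mathcal{I}\subseteq\mathcal{S}$ satisfies $\mathsf{P}$.
\end{lem}

\begin{proof}
Let $Z_0=\emptyset$. At step $n=\langle m,e\rangle\geq m$, if $\Phi_e^{Z_m}$ is an instance of $\mathsf{P}$, choose a solution $G$ with $Z_{n+1}=Z_n\oplus G\in\mathcal{S}$. Otherwise let $Z_{n+1}=Z_n$. Take $\mathcal{I}=\{Y\mid\exists n\,(Y\leq_T Z_n)\}$.
\end{proof}

We need one piece of notation. When an oracle $Z$ has been fixed and $g$ is a finite or infinite sequence of numbers, let
\[
\cP_e(g)=\{Y\mid \Phi_e^{Z\oplus g\oplus Y}(0)\text{ diverges}\},
\]
where a computation diverges if it queries $g$ outside its domain. For finite $\sigma$, the class $\cP_e(\sigma)$ is $\Pi^{0,Z}_1$ uniformly in $\sigma$, and it shrinks as $\sigma$ is extended. For infinite $G$, we have $\cP_e(G)=\bigcap_n\cP_e(G\upharpoonright n)$, and every $\Pi^{0,Z\oplus G}_1$ class has this form for some $e$.

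\subsection{Iteration forcing}

\begin{lem}
\label{lem:ADS}
If $Z$ is safe, then every $Z$-computable linear order $(\N,<_L)$ has a solution $G$ such that $Z\oplus G$ is safe.
\end{lem}

\begin{proof}
Let $V_0$ be the initial segment consisting of the points with finitely many $<_L$-predecessors, and let $V_1=\N\setminus V_0$. If $V_0$ is infinite, it has no greatest element. If $V_0$ is finite, then $V_1$ is nonempty and has no least element. So if $V_0\leq_T Z$, a search gives a $Z$-computable solution and we are done. Assume $V_0\not\leq_T Z$. Then $V_0$ and $V_1$ are nonempty, $V_0$ has no greatest element and $V_1$ has no least element, since otherwise $V_0$ would be $Z$-computable.

Let $S_0$ be the set of finite ascending sequences in $V_0$, and let $S_1$ be the set of finite descending sequences in $V_1$. Each member of $S_i$ has a proper extension in $S_i$. For each $i<2$, define a solution $G_i=\bigcup_e\sigma_{i,e}$ as follows. Let $\sigma_{i,0}$ be empty, and let $\sigma_{i,e+1}\in S_i$ be a proper extension of $\sigma_{i,e}$, chosen so that $X\notin\cP_e(\sigma_{i,e+1})$ if this is possible. Then
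\begin{equation}
\label{eq:generic}
\text{if $X\in\cP_e(G_i)$, then $X\in\cP_e(\tau)$ for all $\tau\in S_i$ extending $\sigma_{i,e}$.}
\end{equation}

Suppose that neither $Z\oplus G_0$ nor $Z\oplus G_1$ is safe. For each $i$, fix $e_i$ such that $\cP_{e_i}(G_i)$ contains $X$ and is not rich. Let $K$ be the set of pairs $(\tau_0,\tau_1)$ such that $\tau_0$ is a finite ascending sequence extending $\sigma_{0,e_0}$, $\tau_1$ is a finite descending sequence extending $\sigma_{1,e_1}$, and each entry of $\tau_0$ is $<_L$-below each entry of $\tau_1$. This definition does not mention $V_0$ or $V_1$, so $K$ is $Z$-computable and
\[
\cQ=\bigcap_{(\tau_0,\tau_1)\in K}\big(\cP_{e_0}(\tau_0)\cup\cP_{e_1}(\tau_1)\big)
\]
is a $\Pi^{0,Z}_1$ class.

For $(\tau_0,\tau_1)\in K$, either $\tau_0\in S_0$ or $\tau_1\in S_1$, because if $\tau_0$ has an entry in $V_1$, then all of $\tau_1$ lies in $V_1$. By \eqref{eq:generic}, $X\in\cQ$, and so $\cQ$ is rich. On the other hand, $(G_0\upharpoonright n,G_1\upharpoonright n)\in K$ for all large $n$, and therefore
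\[
\cQ\subseteq\cP_{e_0}(G_0)\cup\cP_{e_1}(G_1).
\]
This contradicts \eqref{eq:union}.
\end{proof}

\subsection{The ground level}
\label{sec:ground}

For the rest of the paper, $X$ is a $\Delta^0_2$ $1$-generic set. Such sets are classical \cite{Joc}. We state what we need and recall the proof.

\begin{lem}
\label{lem:X}
There is an infinite $X\leq_T\emptyset'$ such that every $\Pi^0_1$ class containing $X$ contains a neighborhood of $X$.
\end{lem}

\begin{proof}
Let $\cQ_e$ be the $e$th $\Pi^0_1$ class, and write $[\rho]$ for the class of sets extending the binary string $\rho$. Start with $\rho_0$ empty. Given $\rho_e$, ask $\emptyset'$ whether $[\rho]\cap\cQ_e=\emptyset$ for some $\rho$ extending $\rho_e$; by compactness, this is a $\Sigma^0_1$ question. If so, let $\rho_{e+1}=\rho^\frown 1$ for the first such $\rho$ found. If not, then $[\rho_e]\subseteq\cQ_e$ because $\cQ_e$ is closed, and we let $\rho_{e+1}={\rho_e}^\frown 1$. Take $X=\bigcup_e\rho_e$.
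\end{proof}

\begin{lem}
\label{lem:empty}
$\emptyset$ is safe.
\end{lem}

\begin{proof}
A $\Pi^0_1$ class containing $X$ contains $[X\upharpoonright k]$ for some $k$. It therefore contains the finite sets $(X\cap[0,k))\cup[k,n)$ for $n>k$, and these converge to $X\cup[k,\infty)$.
\end{proof}

By the Limit Lemma, fix a computable sequence of finite sets $X_s\subseteq[0,s)$ converging to $X$. Define a computable partial order $M=(\N,\preceq)$ by
\[
s\preceq t\quad\Longleftrightarrow\quad s\leq t\ \text{ and }\ X_s\subseteq X_t.
\]
Call $s$ \emph{good} if $X_s\subseteq X$. For all large $t$, the sets $X_t$ and $X$ agree on the finite set $X_s$. Hence a good $s$ is below almost all $t$, and any other $s$ is incomparable with almost all $t$. In particular, $M$ is stable.

\begin{lem}
\label{lem:nosolution}
If $C$ is a solution to $M$, then $X$ belongs to a $\Pi^{0,C}_1$ class which either contains no finite set or contains no cofinite superset of $X$. In particular, $C$ is not safe.
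\end{lem}

\begin{proof}
If $C$ is a chain, then every $s\in C$ is good, so $X$ belongs to
\[
\{Y\mid X_s\subseteq Y\text{ for all }s\in C\}.
\]
Each $x\in X$ lies in $X_s$ for all large $s$. Since $C$ is infinite, every member of this class includes $X$ and so is infinite.

If $C$ is an antichain, then no $s\in C$ is good, so $X$ belongs to
\[
\{Y\mid X_s\not\subseteq Y\text{ for all }s\in C\}.
\]
Let $Y\supseteq X$ be cofinite. For all large $s$, the finitely many numbers outside $Y$ are outside $X_s$, that is, $X_s\subseteq Y$. Since $C$ is infinite, $Y$ is not in this class.

Neither class is rich, because a rich class contains a finite set and, being closed, contains a cofinite superset of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ADS}]
Lemmas \ref{lem:ideal}, \ref{lem:ADS} and \ref{lem:empty} give a Turing ideal of safe sets satisfying $\ADS$. It contains the computable stable partial order $M$, and by Lemma \ref{lem:nosolution} it contains no solution to $M$.
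\end{proof}

\section{$\EM$ background}
\label{sec:background}

We need two elementary facts about a tournament $T$. Write $E\to E'$ if $T(x,y)$ holds for all $x\in E$ and $y\in E'$. The first fact is that if $E$ and $E'$ are transitive and $E\to E'$, then $E\cup E'$ is transitive, since $T$ orders it as the sum of two linear orders. The second is the lemma below.

\begin{defn}
For sets $R$ and $D$, a \emph{$D$-block in $R$} is a finite transitive set contained in $R\cap D$ or in $R\setminus D$.
\end{defn}

\begin{lem}
\label{lem:block}
For each infinite set $R$, there is a set $D_0$ such that for every $D_0$-block $E$ in $R$, one of the following sets is infinite:
\[
\{y\in R\mid E<\{y\}\text{ and }E\to\{y\}\},\qquad \{y\in R\mid E<\{y\}\text{ and }\{y\}\to E\}.
\]
\end{lem}

\begin{proof}
By compactness, there are $y_0<y_1<\cdots$ in $R$ such that the sets $\{x\mid T(x,y_n)\}$ converge to some $D_0$. If $E\subseteq D_0$, then $E\to\{y_n\}$ for all large $n$. If $E\cap D_0=\emptyset$, then $\{y_n\}\to E$ for all large $n$.
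\end{proof}

\section{$\EM$ does not imply $\SRT$}
\label{sec:EM}

We keep the same $X$ and $M$, and we preserve just as much of safety as Lemma \ref{lem:nosolution} requires.

\begin{defn}
Let $\cT_0$ be the family of finite sets and $\cT_1$ the family of cofinite supersets of $X$. A set $Z$ is \emph{weakly safe} if every $\Pi^{0,Z}_1$ class containing $X$ meets both $\cT_0$ and $\cT_1$.
\end{defn}

Safe sets are weakly safe, and weak safety is closed downward under $\leq_T$. Note that every member of $\cT_0\cup\cT_1$ is computable.

\subsection{Iteration forcing}

The first lemma is a basis theorem, proved by the method of Jockusch and Soare \cite{JS}.

\begin{lem}
\label{lem:basis}
Let $Z$ be weakly safe, let $i<2$, and let $\cC\subseteq 2^\N\times2^\N$ be a $\Pi^{0,Z}_1$ class containing a pair of the form $(D_0,X)$. Then $\cC$ contains a pair $(D,Y)$ such that $Y\in\cT_i$ and $Z\oplus D$ is weakly safe.
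\end{lem}

\begin{proof}
By compactness, the projection $\{Y\mid\exists D\,((D,Y)\in\cC)\}$ is a $\Pi^{0,Z}_1$ class. It contains $X$, so it contains some $Y\in\cT_i$. As $Y$ is computable, $\cQ_0=\{D\mid (D,Y)\in\cC\}$ is a nonempty $\Pi^{0,Z}_1$ class.

We define nonempty $\Pi^{0,Z}_1$ classes $\cQ_0\supseteq\cQ_1\supseteq\cdots$. Let $n=2e+j$ with $j<2$, and read $D$ as its characteristic function in $\cP_e(D)$. If $X\notin\cP_e(D)$ for all $D\in\cQ_n$, let $\cQ_{n+1}=\cQ_n$. Otherwise, the previous paragraph applies to the class $\{(D,Y')\mid D\in\cQ_n\text{ and }Y'\in\cP_e(D)\}$. It gives $Y_n\in\cT_j$ such that
\[
\cQ_{n+1}=\{D\in\cQ_n\mid Y_n\in\cP_e(D)\}
\]
is a nonempty $\Pi^{0,Z}_1$ class. By compactness, there is a $D\in\bigcap_n\cQ_n$. Each $\cP_e(D)$ either omits $X$ or meets both $\cT_0$ and $\cT_1$, so $Z\oplus D$ is weakly safe.
\end{proof}

\begin{lem}
\label{lem:EM}
If $Z$ is weakly safe, then every $Z$-computable tournament $T$ has a solution $G$ such that $Z\oplus G$ is weakly safe.
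\end{lem}

\begin{proof}
For a finite or infinite set $F$, write $\cP_e[F]$ for $\cP_e(g)$, where $g$ lists $F$ in increasing order. A \emph{condition} is a pair $(F,R)$ such that
\begin{itemize}
\item $F$ is finite, $R$ is infinite and $F<R$;
\item $Z\oplus R$ is weakly safe; and
\item $F\cup E$ is transitive for every finite transitive $E\subseteq R$, including $E=\emptyset$.
\end{itemize}
A condition $(F',R')$ \emph{extends} $(F,R)$ if $F\subseteq F'\subseteq F\cup R$ and $R'\subseteq R$. We build a sequence of conditions, starting from $(\emptyset,\N)$ and each extending the last, and let $G$ be the union of their first components. Then $G$ is transitive.

Given a condition $(F,R)$, take $D_0$ from Lemma \ref{lem:block}. We claim that each $D_0$-block $E$ in $R$ gives an extension $(F\cup E,R')$, where $R'$ is the infinite set provided by that lemma. Indeed, $R'\leq_T Z\oplus R$. Also $E\to R'$ or $R'\to E$, so for each finite transitive $E'\subseteq R'$, the set $E\cup E'$ is a transitive subset of $R$, and hence $F\cup E\cup E'$ is transitive. This proves the claim. Since singletons from $R$ are $D_0$-blocks, we can use alternate steps to make $G$ infinite.

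At the remaining steps we ensure, for each $e$ and each $i<2$, that $\cP_e[G]$ omits $X$ or meets $\cT_i$. Let $(F,R)$ be the current condition, with $D_0$ as above. If $X\notin\cP_e[F\cup E]$ for some $D_0$-block $E$ in $R$, we add $E$ to $F$ by the claim, which ensures $X\notin\cP_e[G]$. Otherwise, $(D_0,X)$ belongs to the $\Pi^{0,Z\oplus R}_1$ class
\[
\cC=\{(D,Y)\mid Y\in\cP_e[F\cup E]\text{ for every $D$-block $E$ in $R$}\}.
\]
Lemma \ref{lem:basis}, applied to $Z\oplus R$, gives $(D,Y)\in\cC$ with $Y\in\cT_i$ and $Z\oplus R\oplus D$ weakly safe. Let $R'$ be an infinite one of $R\cap D$ and $R\setminus D$, and pass to the condition $(F,R')$. Every finite initial segment of $G$ extending $F$ now has the form $F\cup E$ with $E$ a $D$-block in $R$. Therefore $Y\in\cP_e[G]$.

The classes $\cP_e[G]$ are all the $\Pi^{0,Z\oplus G}_1$ classes, so $Z\oplus G$ is weakly safe.
\end{proof}

\subsection{The ground level}

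No new construction is needed.

\begin{proof}[Proof of Theorem \ref{thm:EM}]
Lemmas \ref{lem:ideal}, \ref{lem:empty} and \ref{lem:EM} give a Turing ideal of weakly safe sets satisfying $\EM$. By Lemma \ref{lem:nosolution}, it contains no solution to $M$. For $s<t$, let $c(s,t)=0$ if $s\preceq t$ and $c(s,t)=1$ otherwise. This coloring is computable and stable, and its solutions are solutions to $M$. So the ideal does not satisfy $\SRT$.
\end{proof}

\section{Conclusion}

One partial order serves for both theorems, but two preservation properties are necessary. Bovykin and Weiermann \cite{BW} showed that $\EM+\ADS$ implies $\RT$, so an ideal satisfying both principles contains a solution to $M$. Hence $\EM$ cannot preserve safety, and $\ADS$ cannot preserve weak safety.

Lemma \ref{lem:basis}, applied to classes of the form $\cQ\times2^\N$, shows that Weak K\"onig's Lemma ($\WKL$) preserves weak safety. The ideal in Theorem \ref{thm:EM} can therefore be made to satisfy $\WKL$ as well, as in \cite{Wang}. That proof does not apply to safety, since it keeps a single computable point in a class, while richness is witnessed by a sequence of points. Towsner \cite{Tow} has shown, by a more elaborate method, that $\ADS+\WKL$ does not imply $\SCAC$.

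\begin{question}
Can $\ADS+\WKL$ be separated from $\SCAC$ by preserving a topological property of the $\Pi^0_1$ classes containing a fixed $\Delta^0_2$ set?
\end{question}

\end{document}
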